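\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hyperfootnotes=false]{hyperref}

\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\begin{document}

\title{\Large Characterizing Patient Stability in Learning Models\\ with Observed Strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the limits of steady-state Bayesian learning when agents observe their opponents' strategies, a setting for which Clark, Fudenberg, and He (2022) give a necessary condition. In every finite game, under topologically generic independent priors, a profile is patiently stable if and only if it uses only semi-robust best replies. In two-player games without redundant strategies, a profile is patiently stable under some prior if and only if it is a Nash equilibrium that uses no weakly dominated pure strategy. When priors may be correlated across opponents, a pure profile is patiently stable under some prior if and only if it is locally undominated, but for mixed profiles the question is undecidable, even with three players. When agents observe only the terminal node of a generic extensive form game, every pure perfect equilibrium of its normal form is still patiently stable under some prior.
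\end{abstract}

\noindent\textbf{Keywords:} learning in games, equilibrium refinements, weak dominance, semi-robust best replies, undecidability

\section{Introduction}

Steady-state learning models evaluate an equilibrium by asking whether it can describe a society of patient, long-lived Bayesians who know about others' behavior only from their own matches. Profiles that pass this test are called \emph{patiently stable}. Clark, Fudenberg, and He (2022), henceforth CFH, show that if agents observe their opponents' strategies, then patiently stable profiles survive an iterative deletion procedure (their Proposition 5).\footnote{We follow the numbering in the January 2022 arXiv version of CFH.} The procedure yields backward induction in simple games, but not iterated weak dominance. CFH's result is a necessary condition, and leaves open which of the surviving profiles are patiently stable. This paper gives conditions that are both necessary and sufficient, and identifies a case where no computable condition exists.

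Our main result concerns priors that are independent across opponents. In every finite game, for a residual set of such priors, the patiently stable profiles are exactly those in which each strategy in use is a best reply on open sets of profiles arbitrarily near the actual one. These are the fixed points of the refined best-reply correspondence of Balkenborg, Hofbauer, and Kuzmics (2013, 2015).\footnote{Hofbauer and Kuzmics (2006) derive that correspondence from agents with heterogeneous priors. Here all agents in a role share one fixed prior, and the difficulty is to show that every fixed point is a limit of exact steady states.} In the normal forms of generic extensive form games, no independent prior supports any other profile. In two-player games without redundant strategies, the implications of learning that hold for all priors are therefore Nash equilibrium and one round of deletion of weakly dominated pure strategies, and nothing more.

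CFH also allow priors that are correlated across opponents. For these priors we show that patiently stable profiles use no \emph{locally dominated} strategy. This is strictly stronger than CFH's condition combined with Nash equilibrium, and for pure profiles it is sufficient in every game. It is natural to hope for a similar characterization of all mixed profiles. We show that there is none: no algorithm decides whether a given profile of a three-player game is patiently stable under some prior.

Our last result applies to any extensive form and any feedback that reveals an agent's own payoff. A pure profile is patiently stable under some prior whenever each player's strategy is a strict best reply to profiles arbitrarily near it. Payoff ties aside, this extends the class of stable equilibria in CFH's Proposition 2 beyond two players who move once each, and removes the requirement that off-path beliefs concentrate on the cheapest experiment.

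The model originates with Fudenberg and Levine (1993), and the version with geometric lifetimes with Fudenberg and He (2018). Existing characterizations restrict both the game and the priors. Fudenberg and Levine (2006) and Li and Pan (2026) relate patient stability to subgame-confirmed equilibrium in a class of perfect-information games, and Fudenberg and He (2026b) characterize learning outcomes in such games and in generic signaling games when planning horizons are comparable to lifetimes. Fudenberg and He (2026a) obtain Nash equilibrium in general games under priors comparable to Dirichlet distributions, and show that this can fail for other priors. We work with CFH's full class of non-doctrinaire priors, and the priors we construct need not be comparable to Dirichlet distributions. Our constructions draw on two earlier ideas: Freedman's (1965) use of Baire category to produce posteriors that oscillate forever, and the observation of Fudenberg, He, and Imhof (2017) that a prior that vanishes quickly at the boundary can outweigh rare observations.

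\section{Informal Overview of the Learning Model}

Each player role is filled by a continuum of agents, who are randomly matched every period and survive with probability $\gamma$. Newcomers have a prior about aggregate play in the other populations. They update it from their own matches and maximize expected payoff with discount factor $\delta$. In a steady state, the aggregate play that agents learn about is the play their policies generate. Patient stability takes $\gamma\to1$ and then $\delta\to1$.

When strategies are observed, nearly all agents end up with nearly correct beliefs. But their beliefs are neither exactly correct nor identical, and the small remaining errors determine how they choose among best replies. Our results describe which errors Bayesian learning can sustain.

\section{Examples}

\subsection{Patient Stability and Perfection}

In the first three examples agents observe their opponents' strategies. Consider the following games, where P1 chooses the row.
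\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
 & \textbf{L} & \textbf{M} & \textbf{R}\\\hline\hline
\textbf{Out} & $0,0$ & $0,0$ & $0,0$\\\hline
\textbf{In1} & $1,3$ & $1,2$ & $-2,0$\\\hline
\textbf{In2} & $-2,0$ & $1,2$ & $1,3$\\\hline
\end{tabular}\qquad\qquad
\begin{tabular}{|c|c|c|}\hline
 & \textbf{H} & \textbf{T}\\\hline\hline
\textbf{H} & $1,-1$ & $-1,1$\\\hline
\textbf{T} & $-1,1$ & $1,-1$\\\hline
\textbf{Safe} & $0,0$ & $0,0$\\\hline
\end{tabular}
\end{center}
On the left, P1 stays out only if P2 uses both \textbf{L} and \textbf{R}. An even mixture of these is weakly dominated by \textbf{M}, so \textbf{Out} is not used in any perfect equilibrium (Selten, 1975).

\begin{claim}
In the game on the left, $(\mathbf{Out},\frac12\mathbf L+\frac12\mathbf R)$ is patiently stable under some prior.
\end{claim}

This follows from Proposition \ref{prop:thick}. Almost all P2s learn that entry is rare, but the younger ones attribute it to \textbf{In1} and the older ones to \textbf{In2}.

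\begin{claim}\label{claim:safe}
In the game on the right, the perfect equilibrium $(\mathbf{Safe},\frac12\mathbf H+\frac12\mathbf T)$ is not patiently stable under any prior.
\end{claim}

Here \textbf{Safe} is optimal only if the posterior mean probability of \textbf{H} is exactly $1/2$. At age $t$ this mean is strictly increasing in the number of observations of \textbf{H}, so it equals $1/2$ for at most one count. When P2's aggregate play is near $(\frac12,\frac12)$, each count has probability $O(t^{-1/2})$, so the share of P1s who play \textbf{Safe} vanishes as $\gamma\to1$.

\subsection{Beyond Iterative Deletion}

Suppose P1 and P2 choose \textbf{A} or \textbf{B}, and each get $1$ if they match and $0$ otherwise. P3 gets $0$ from \textbf{Y}. From \textbf{X}, P3 gets $0$, $-1$, or $1$ when the number of opponents choosing \textbf{B} is $0$, $1$, or $2$, respectively. Every strategy is a strict best reply to some profile, so CFH's procedure deletes nothing.

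\begin{claim}\label{claim:local}
The Nash equilibrium $(\mathbf A,\mathbf A,\mathbf X)$ is not patiently stable under any prior.
\end{claim}

If the opponents choose \textbf{B} with probabilities $p,q\le 2/3$, then \textbf{Y} outperforms \textbf{X} by $p+q-3pq\ge0$. The claim then follows from Proposition \ref{prop:local}.

\subsection{Doubly Dominated Strategies with Two Players}

Now let agents observe only the terminal node in the following variant of CFH's first example. P1 chooses \textbf{Out}, which gives payoffs $(0,0)$, or one of \textbf{In1} and \textbf{In2}. After entry, P2 chooses \textbf{L} or \textbf{R} without knowing how P1 entered. These responses give $(-10,-1)$ and $(-10,1)$ after \textbf{In1}, and $(2,1)$ and $(-5,-1)$ after \textbf{In2}. No agent ever uses \textbf{In1}, because \textbf{In2} pays more and is equally informative. Yet \textbf{R} is optimal only if P2 suspects \textbf{In1}.

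\begin{claim}\label{claim:double}
$(\mathbf{Out},\mathbf R)$ is patiently stable under some prior.
\end{claim}

This follows from Proposition \ref{prop:general}. CFH obtain a conclusion of this kind by using a third player to make the relevant observations scarce. Here P2's prior outweighs the few experiments with \textbf{In2} that a P2 agent sees.

\section{The Learning Model}

We use the model of CFH. The stage game is a finite extensive form with perfect recall and no moves by Nature. There are $I\ge2$ players, and player $i$ has pure strategies $S_i$, with $|S_i|\ge2$, and payoff function $u_i$. Let $\Sigma_i=\Delta(S_i)$, $\Sigma=\prod_i\Sigma_i$, and $\Sigma_{-i}=\prod_{j\ne i}\Sigma_j$. Open sets and neighborhoods are relative to these spaces. After each match, an agent in role $i$ observes which cell of a \emph{terminal node partition} $\mathcal P_i$ contains the terminal node, and $u_i$ is constant on each cell.

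Agents in role $i$ share a prior $g_i$ over the opponents' behavior strategy profiles. Throughout, priors are \emph{non-doctrinaire}: they have densities that are strictly positive on the interior. We identify a prior with its density, and also call $g=(g_i)_i$ a prior. All agents in role $i$ use the same \emph{policy}, a map from personal histories to pure strategies. The policy must be optimal after every history for the effective discount factor $\delta\gamma$, where $0\le\delta,\gamma<1$. Given the policies, the \emph{aggregate response} $\mathcal R:\Sigma\to\Sigma$ is
\[
\mathcal R_i(\pi)(s_i)=\sum_{t=0}^\infty(1-\gamma)\gamma^t\,\mathbb P_{\pi_{-i}}[\text{an agent in role $i$ plays $s_i$ at age $t$}],
\]
where opponents' strategies are drawn independently from $\pi_{-i}$ in each match. The series converges uniformly, so $\mathcal R$ is continuous. A \emph{steady-state profile} is a fixed point of $\mathcal R$ for some optimal policies, which may depend on $\delta$ and $\gamma$.\footnote{We record aggregate play as a distribution over pure strategies. Convergence of these distributions implies convergence of the equivalent behavior strategies at every information set that the player's own limit strategy does not preclude.}

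\begin{definition}
Fix a prior $g$. A profile is \textbf{$\delta$-stable} if it is a limit of steady-state profiles for $(\delta,\gamma_k)$ along some sequence $\gamma_k\to1$. It is \textbf{patiently stable} if it is a limit of $\delta_k$-stable profiles along some sequence $\delta_k\to1$.
\end{definition}

We say that agents \emph{observe strategies} if they play a normal form game and see $s_{-i}$ after each match. Then $g_i$ is a density on $\Sigma_{-i}$. Since an agent's information does not depend on their own play, we can identify a history $y$ with the list of observed profiles $s_{-i}$, and optimal policies are myopic. Thus, writing $L_y$ for the likelihood function, $s_i$ is optimal at $y$ if and only if
\begin{equation}\label{eq:opt}
\int_{\Sigma_{-i}}[u_i(s_i,\sigma)-u_i(s_i',\sigma)]\,L_y(\sigma)g_i(\sigma)\,d\sigma\ge0\qquad\text{for all }s_i'\in S_i.
\end{equation}
In this case the set of $\delta$-stable profiles is closed and does not depend on $\delta$, so it equals the set of patiently stable profiles.

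\section{Patient Stability when Agents Observe Strategies}

\subsection{Independent Priors and Semi-Robust Best Replies}

A prior is \emph{independent} if $g_i(\sigma)=\prod_{j\ne i}g_{ij}(\sigma_j)$ for each $i$. With two players, every prior is independent. Let $\mathcal D$ be the space of independent priors $(g_{ij})_{i\neq j}$, with the $L^1$ metric on each factor. A subset is \emph{residual} if it contains a countable intersection of dense open sets. By Baire's theorem, residual sets are dense.

The following notion of best reply is the one used by Balkenborg, Hofbauer, and Kuzmics (2013).

\begin{definition}
Strategy $s_i$ is a \textbf{semi-robust best reply} to $p\in\Sigma_{-i}$ if every neighborhood of $p$ contains a non-empty open set on which $s_i$ is a best reply. Let $\mathcal E$ be the set of $\pi\in\Sigma$ such that, for each $i$, every $s_i\in\supp\pi_i$ is a semi-robust best reply to $\pi_{-i}$. A game is \textbf{thick} if every pure best reply to a totally mixed profile is a semi-robust best reply to it.
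\end{definition}

\begin{proposition}\label{prop:main}
Consider any finite game in which agents observe strategies.
\begin{enumerate}
\item[(a)] For a residual set of priors in $\mathcal D$, the set of patiently stable profiles is exactly $\mathcal E$.
\item[(b)] If the game is thick, then a profile is patiently stable under some independent prior if and only if it belongs to $\mathcal E$.
\item[(c)] There is an independent prior with continuous densities under which every $\pi\in\mathcal E$ that has no totally mixed component $\pi_j$ is patiently stable.
\end{enumerate}
\end{proposition}

Note that a single prior supports all of $\mathcal E$, including equilibria that are not isolated or that disappear when payoffs are perturbed. Different profiles arise along different sequences of lifetimes.

The proof is in Appendix \ref{app:main}. To support $\pi\in\mathcal E$, we add small lumps of prior probability near $\pi_{-i}$, one for each strategy in the support of $\pi_i$. Lumps that fit the data better receive exponentially smaller weights, so an agent's posterior passes through them in turn, and the weights determine what share of the population plays each strategy. These shares are sensitive to aggregate play, so $\mathcal R$ need not map any small neighborhood of $\pi$ into itself. We instead show that the switching ages can be chosen to solve a nonsingular system of equations, which lets us pass from an approximate steady state to an exact one.

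Thickness is a mild requirement. Call two strategies of $i$ \emph{duplicates} if they give $i$ the same payoff against every $s_{-i}$. Call $s_i$ \emph{redundant} if it gives $i$ the same payoffs as some mixture of strategies that are not its duplicates. Weak dominance always allows the dominating strategy to be mixed.

\begin{proposition}\label{prop:thick}
\leavevmode
\begin{enumerate}
\item[(a)] Fix an extensive form. For almost all terminal payoffs, whenever $s_i$ is a best reply to a totally mixed $p\in\Sigma_{-i}$, there are profiles arbitrarily near $p$ against which $s_i$ is strictly better than every strategy that is not realization equivalent to it. In particular, the normal form is thick.
\item[(b)] In a two-player game, $\mathcal E$ consists of the Nash equilibria that use no weakly dominated or redundant pure strategy. If there are no redundant strategies and agents observe strategies, then a profile is patiently stable under some prior if and only if it is a Nash equilibrium that uses no weakly dominated pure strategy.
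\end{enumerate}
\end{proposition}

The description of $\mathcal E$ in part (b) is due to Balkenborg, Hofbauer, and Kuzmics (2015). Appendix \ref{app:thick} includes a short proof for completeness. Claim \ref{claim:safe} shows that the restriction on redundant strategies cannot be dropped.

\subsection{Correlated Priors and Local Dominance}

With three or more players, a correlated prior can lead an agent to expect that rare deviations by different opponents occur together. The next definition accommodates this.

\begin{definition}
Strategy $s_i$ is \textbf{locally dominated} at $p\in\Sigma_{-i}$ if there is $\sigma_i\in\Sigma_i$ such that $u_i(\sigma_i,\cdot)-u_i(s_i,\cdot)$ is non-negative on a neighborhood of $p$ and is not identically zero. A profile $\pi$ is \textbf{locally undominated} if, for each $i$, no $s_i\in\supp\pi_i$ is locally dominated at $\pi_{-i}$.
\end{definition}

For comparison, a \emph{valid elimination sequence} in CFH begins by deleting any set of weakly dominated strategies. In each later round it may delete $s_i$ if, for some $\epsilon>0$, $s_i$ is not a best reply to any conjecture in $\Delta(S_{-i})$ that gives each opponent $j$'s remaining strategies probability at least $1-\epsilon$ conditional on each $s_{-ij}$.

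\begin{proposition}\label{prop:local}
Consider any finite game in which agents observe strategies.
\begin{enumerate}
\item[(a)] Under every prior, every patiently stable profile is locally undominated. Every locally undominated profile is a Nash equilibrium whose support survives every valid elimination sequence.
\item[(b)] A pure profile is patiently stable under some prior if and only if it is locally undominated. In that case some prior makes it a steady-state profile for all $\delta$ and $\gamma$.
\end{enumerate}
\end{proposition}

Part (a) implies CFH's Proposition 5, and Claim \ref{claim:local} shows that it is strictly stronger. The proof in Appendix \ref{app:local} shows that a strategy that is not locally dominated is a best reply to correlated trembles, in the spirit of Myerson (1986). For part (b), we arrange that the prior generates such trembles conditional on each level set of the likelihood of the equilibrium observation. Repeating that observation only reweights the level sets, so it never gives the agent a reason to switch.

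\subsection{Mixed Profiles and Undecidability}

Membership in $\mathcal E$ and local dominance, like perfection, can be expressed by polynomial inequalities and quantifiers over the real numbers. By the Tarski--Seidenberg theorem they can be checked by an algorithm. No condition that can be checked in this way characterizes patient stability once both mixed profiles and correlated priors are allowed.

\begin{proposition}\label{prop:undecidable}
Suppose agents observe strategies. There is no algorithm that, given a three-player game with integer payoffs and a profile with rational probabilities, decides whether the profile is patiently stable under some prior.
\end{proposition}

Appendix \ref{app:undecidable} proves this by a reduction from the problem of tiling the plane (Berger, 1966). In the game we construct, P2's mixing leads a few young P1s to play \textbf{East} or \textbf{North}. The numbers of times a P3 agent has seen these strategies locate them on a grid. P3 must guess which tile P2 would choose as a deviation, conditional on each P1 strategy. By Bayes' rule, the agent's guess conditional on \textbf{East} must agree with a guess made at the next site to the east, and likewise for \textbf{North}. The guesses of the population therefore fit together into a tiling.

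\section{Patient Stability with General Terminal Node Partitions}

We now return to general extensive forms, where agents may experiment. Each strategy $s_i$ partitions $S_{-i}$ according to the observation it produces. Call two strategies of $i$ \emph{equivalent} if they are duplicates and induce the same partition of $S_{-i}$.

\begin{proposition}\label{prop:general}
Fix any stage game and terminal node partitions. Let $s^*$ be a pure profile such that, for each $i$, there are profiles in $\Sigma_{-i}$ arbitrarily near $s^*_{-i}$ against which $s_i^*$ is strictly better than every strategy not equivalent to it. Then there is a prior with continuous densities such that, for each $\delta$, there are steady-state profiles within $O(1-\gamma)$ of $s^*$ as $\gamma\to1$. In particular, $s^*$ is patiently stable.
\end{proposition}

Together with Proposition \ref{prop:thick}(a), this shows that when agents observe terminal nodes, for almost all payoffs every pure perfect equilibrium of the normal form is patiently stable under some prior. Thus any learning argument that rules out such an equilibrium, by forward induction or otherwise, must restrict the priors further.

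In the family of games in CFH's Proposition 2, P1 moves and then P2 responds at one of several information sets. There our hypothesis holds if on-path actions are strict best replies and each off-path response is the unique best reply to some belief. CFH also require that the belief be concentrated on an action that is P1's best way to reach the information set, given P2's response. Claim \ref{claim:double} is a case where this fails. Their result applies to every prior that is ``supportive'' in their sense, while ours constructs a particular prior.

The prior we construct in Appendix \ref{app:general} assigns very little probability to profiles that nearly fit the equilibrium observations but make $s_i^*$ suboptimal. For fixed $\delta$, an agent who rarely sees anything unexpected then experiments only a bounded number of times. This in turn keeps unexpected observations rare for everyone else.

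\section{Conclusion}

When agents observe strategies, patient stability corresponds to semi-robust best replies under generic independent priors, and to local undominance for pure profiles when priors are unrestricted. For mixed profiles and unrestricted priors it has no computable characterization.

Three questions remain. For games that are not thick, we have not determined which additional mixed profiles non-generic independent priors can support. For Dirichlet priors, Propositions \ref{prop:main}(b) and \ref{prop:local}(a) give necessary conditions, but our constructions do not apply. Finally, with general terminal node partitions we give only a sufficient condition, and only for pure profiles.

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Balkenborg, D., J. Hofbauer, and C. Kuzmics (2013). ``Refined Best Reply Correspondence and Dynamics.'' \emph{Theoretical Economics}, 8, 165--192.
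\item Balkenborg, D., J. Hofbauer, and C. Kuzmics (2015). ``The Refined Best-Response Correspondence in Normal Form Games.'' \emph{International Journal of Game Theory}, 44, 165--193.
\item Berger, R. (1966). ``The Undecidability of the Domino Problem.'' \emph{Memoirs of the American Mathematical Society}, 66.
\item Clark, D., D. Fudenberg, and K. He (2022). ``Observability, Dominance, and Induction in Learning Models.'' \emph{Journal of Economic Theory}, 206, 105569. arXiv:2201.00776.
\item Diaconis, P. and D. Freedman (1990). ``On the Uniform Consistency of Bayes Estimates for Multinomial Probabilities.'' \emph{Annals of Statistics}, 18, 1317--1327.
\item Freedman, D. (1965). ``On the Asymptotic Behavior of Bayes Estimates in the Discrete Case II.'' \emph{Annals of Mathematical Statistics}, 36, 454--456.
\item Fudenberg, D. and K. He (2018). ``Learning and Type Compatibility in Signaling Games.'' \emph{Econometrica}, 86, 1215--1255.
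\item Fudenberg, D. and K. He (2026a). ``Patient Learning in Endogenous Environments.'' arXiv:2611.37896.
\item Fudenberg, D. and K. He (2026b). ``Off-Path Experimentation and Equilibrium Selection.'' arXiv:2612.39646.
\item Fudenberg, D., K. He, and L. Imhof (2017). ``Bayesian Posteriors for Arbitrarily Rare Events.'' \emph{Proceedings of the National Academy of Sciences}, 114, 4925--4929.
\item Fudenberg, D. and D. K. Levine (1993). ``Steady State Learning and Nash Equilibrium.'' \emph{Econometrica}, 61, 547--573.
\item Fudenberg, D. and D. K. Levine (2006). ``Superstition and Rational Learning.'' \emph{American Economic Review}, 96, 630--651.
\item Hofbauer, J. and C. Kuzmics (2006). ``Refined Continuous Time Fictitious Play.'' Working paper.
\item Li, Z. and M. Pan (2026). ``Rational Learning One Step Off the Path.'' arXiv:2608.05380.
\item Myerson, R. (1986). ``Acceptable and Predominant Correlated Equilibria.'' \emph{International Journal of Game Theory}, 15, 133--154.
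\item Pearce, D. (1984). ``Rationalizable Strategic Behavior and the Problem of Perfection.'' \emph{Econometrica}, 52, 1029--1050.
\item Selten, R. (1975). ``Reexamination of the Perfectness Concept for Equilibrium Points in Extensive Games.'' \emph{International Journal of Game Theory}, 4, 25--55.
\end{list}}

\newpage
\appendix
\begin{center}{\LARGE Appendix}\end{center}
\section{Omitted Proofs}

\subsection{Preliminary Lemmas}

Agents observe strategies until Appendix \ref{app:general}. Let $\Theta$ denote $\Sigma_{-i}$ or a single simplex $\Sigma_j$.

The probability densities on $\Theta$ form a complete space under the $L^1$ metric. Those that are positive almost everywhere form a dense $G_\delta$ subset, because the Lebesgue measure of $\{g=0\}$ is upper semicontinuous in $g$. We identify densities that agree almost everywhere, so Baire's theorem applies to the non-doctrinaire priors on $\Theta$, and to $\mathcal D$.

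For $\hat p,\sigma\in\Theta$, let $\ell(\hat p,\sigma)=\sum_j\sum_{s_j}\hat p_j(s_j)\log\sigma_j(s_j)$, where $j$ ranges over the factors of $\Theta$ and $0\log0=0$. A history $y$ of length $t$ whose empirical marginal distributions are $\hat p$ has likelihood $L_y(\sigma)=e^{t\ell(\hat p,\sigma)}$. We call $\hat p$ its \emph{empirical profile}. The first two lemmas are variants of the concentration argument of Diaconis and Freedman (1990).

\begin{lemma}\label{lem:sep}
Let $U$ be an open neighborhood of $p\in\Theta$. There are $c>0$ and an open neighborhood $V\subseteq U$ of $p$ with the following property. For every compact set $K\subset V$ of totally mixed points, $p$ has a neighborhood $N$ such that $\ell(\hat p,\sigma)\ge\ell(\hat p,\sigma')+c$ for all $\hat p\in N$, $\sigma\in K$, and $\sigma'\notin U$.
\end{lemma}

\begin{proof}
The function $\ell$ is jointly upper semicontinuous, since it is the infimum over $\epsilon>0$ of the continuous functions obtained by replacing $\log\sigma_j(s_j)$ with $\log(\sigma_j(s_j)+\epsilon)$. Also, $\ell(p,\cdot)$ is continuous as a map into $[-\infty,0]$ and is uniquely maximized at $p$. As $\Theta\setminus U$ is compact, there is $c>0$ with $\ell(\hat p,\sigma')\le\ell(p,p)-3c$ for all $\sigma'\notin U$ and all $\hat p$ near $p$. Let $V=\{\sigma\in U:\ell(p,\sigma)>\ell(p,p)-c\}$. By uniform continuity on $\Theta\times K$, we have $\ell(\hat p,\sigma)\ge\ell(p,p)-2c$ for all $\sigma\in K$ and all $\hat p$ near $p$.
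\end{proof}

\begin{lemma}\label{lem:pos}
Let $v:\Sigma_{-i}\to\mathbb R$ be continuous, non-negative on a neighborhood of $p$, and positive at points arbitrarily near $p$. For every prior $g_i$ there are $t_0$ and a neighborhood $N$ of $p$ such that $\int vL_yg_i>0$ for all histories $y$ with length at least $t_0$ and empirical profile in $N$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:sep} to a neighborhood $U$ on which $v\ge0$ and a closed ball $K\subset V$ of totally mixed points on which $v\ge v_0>0$. With $\lambda=\min_K\ell(\hat p,\cdot)$, the integral is at least $e^{t\lambda}\bigl(v_0\int_Kg_i-\|v\|_\infty e^{-ct}\bigr)$, which is positive for large $t$.
\end{proof}

\begin{lemma}\label{lem:hist}
If $\pi$ is patiently stable and $\pi_i(s_i)>0$, then $s_i$ is optimal at a sequence of histories whose lengths tend to infinity and whose empirical profiles tend to $\pi_{-i}$.
\end{lemma}

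\begin{proof}
Take steady-state profiles converging to $\pi$ with $\gamma\to1$. For any $t_0$ and any neighborhood $N$ of $\pi_{-i}$, Chebyshev's inequality shows that the share of agents with age at least $t_0$ and empirical profile in $N$ tends to $1$. The share playing $s_i$ tends to $\pi_i(s_i)>0$, so the two groups eventually overlap.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}\label{app:main}

Call $\sigma\in\Sigma_{-i}$ \emph{tie-free} if only duplicate strategies of $i$ earn equal payoffs against it. The remaining profiles lie in the zero sets of finitely many non-zero polynomials. So the tie-free profiles form a dense open set, and the set of best replies is locally constant on it.

\begin{lemma}\label{lem:key}
Fix $\pi\in\mathcal E$ and $\epsilon>0$. The set of priors in $\mathcal D$ that have a steady-state profile within $\epsilon$ of $\pi$ for some $\gamma>1-\epsilon$ contains a dense open set.
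\end{lemma}

\begin{proof}
Fix $g\in\mathcal D$. By deleting the mass on small open neighborhoods $U_j$ of $\pi_j$ and renormalizing, we obtain densities $g^0_{ij}$ that vanish on $U_j$ and are as close to $g_{ij}$ as we like. It suffices to find interior points of the set in the lemma arbitrarily near $g^0$. Apply Lemma \ref{lem:sep} to each $U_j$ to obtain sets $V_j$ and a common $c>0$.

\step{Step 1: Target beliefs.} List $\supp\pi_i$ as $s_i^1,\dots,s_i^{M_i}$. Choose totally mixed profiles $\sigma^{i,1},\dots,\sigma^{i,M_i}\in\prod_{j\ne i}V_j$ such that:
\begin{enumerate}
\item[(i)] $s_i^m$ is a best reply on a neighborhood of $\sigma^{i,m}$;
\item[(ii)] $\ell(\pi_j,\sigma_j^{i,1})<\dots<\ell(\pi_j,\sigma_j^{i,M_i})<\ell(\pi_j,\pi_j)$ for each $j\ne i$;
\item[(iii)] $(\sigma_j^{i,m_j})_{j\ne i}$ is tie-free for every vector $\mathbf m=(m_j)_{j\ne i}$.
\end{enumerate}
Semi-robustness lets us satisfy (i) and (ii) by choosing the profiles successively closer to $\pi_{-i}$. These conditions are open, so a small perturbation gives (iii). Let $b_i(\mathbf m)$ be a best reply to the profile in (iii), with $b_i(m,\dots,m)=s_i^m$.

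Let $\mathcal A=\{(i,j,m):j\ne i,\ 1\le m<M_i\}$. For $a=(i,j,m)\in\mathcal A$, define the linear function
\[
D_a(p)=\ell(p_j,\sigma_j^{i,m+1})-\ell(p_j,\sigma_j^{i,m}),
\]
which depends only on $p_j$. By (ii), $D_a(\pi)>0$. Let $K_j\subset V_j$ be a compact set of totally mixed points that contains every $\sigma_j^{i,m}$ in its interior, and let $N_j$ be the neighborhood from Lemma \ref{lem:sep}. Shrink these so that $N=\prod_jN_j$ is open, lies within $\epsilon$ of $\pi$, and has $D_a\ge d$ on $N$ for all $a$ and some $d>0$.

\step{Step 2: Switching ages.} A \emph{schedule} is a vector $x\in(0,\infty)^{\mathcal A}$ with $x_{i,j,m}$ strictly increasing in $m$.\footnote{If $\pi$ is pure, then $\mathcal A$ is empty and there is a single schedule. The argument is unchanged, with the statements about $W$ being vacuous.} At scaled age $z\ge0$, it prescribes that $i$ play $b_i(\mathbf m)$, where
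\begin{equation}\label{eq:m}
m_j=1+\#\{m:x_{i,j,m}<z\}.
\end{equation}
Let $\Phi(x)\in\Sigma$ be the resulting distribution of play when $z$ is exponentially distributed with mean $1$. Then $\Phi$ is continuous, and $\Phi(\bar x)=\pi$ for the schedule $\bar x_{i,j,m}=-\log\bigl(1-\sum_{k\le m}\pi_i(s_i^k)\bigr)$. Define
\[
W(x)=\bigl(x_aD_a(\Phi(x))\bigr)_{a\in\mathcal A}.
\]

We claim that $W$ is a local diffeomorphism at schedules arbitrarily near $\bar x$. Take an open set of schedules, with $\bar x$ in its closure, on which the coordinates are distinct and in a fixed order. On this set $\Phi(x)$ is an affine function of $q=(e^{-x_a})_a$. So $D_a(\Phi(x))=Q_a(q)$ for an affine function $Q_a$, which is not identically zero because $D_a(\pi)>0$. We have
\[
\frac{\partial W_a}{\partial x_b}=\mathbf 1_{\{a=b\}}Q_a(q)-x_aq_b\frac{\partial Q_a}{\partial q_b}.
\]
The Jacobian determinant is therefore a polynomial $P(x,q)$, and $P(0,q)=\prod_aQ_a(q)$ shows that $P$ is not the zero polynomial. The functions $x_a$ and $e^{-x_a}$, $a\in\mathcal A$, are algebraically independent, so the determinant is a non-zero analytic function of $x$. Its zero set is nowhere dense, which proves the claim.

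Fix such a schedule $x^0$ with $\pi^0:=\Phi(x^0)\in N$, and let $w=W(x^0)$. Define $X_a(p)=w_a/D_a(p)$, so that $X(\pi^0)=x^0$. Choose an open neighborhood $N'=\prod_jN_j'\subseteq N$ of $\pi^0$ on which $X$ is a schedule, and a compact neighborhood $B\subset N'$ of $\pi^0$. Let $F=\Phi\circ X$.

\step{Step 3: A robust fixed point.} We claim there is $\eta>0$ such that every continuous $\mathcal R:\Sigma\to\Sigma$ with $\|\mathcal R(p)-F(p)\|\le\eta$ for all $p\in B$ has a fixed point in $B$. Here $\|\cdot\|$ is the Euclidean norm.

Take a closed ball $C$ around $x^0$ that $W$ maps homeomorphically onto a neighborhood of $w$, and that $\Phi$ maps into the interior of $B$ relative to $\Sigma$. For $x\in C$ and $\|\xi\|\le\eta$, let $p=p(x,\xi)$ be the point of $\Sigma$ nearest to $\Phi(x)+\xi$. Then $\|p-\Phi(x)\|\le\eta$. So if $\eta$ is small, $p\in B$, and
\[
(x,\xi)\mapsto\Bigl(W^{-1}\bigl(w+W(x)-(x_aD_a(p))_a\bigr),\ \mathcal R(p)-F(p)\Bigr)
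\]
is well defined, since the argument of $W^{-1}$ is within $O(\eta)$ of $w$. This is a continuous map of $C\times\{\|\xi\|\le\eta\}$ into itself, so it has a fixed point by Brouwer's theorem. At that point $x_aD_a(p)=w_a$ for all $a$, so $x=X(p)$. Hence $\Phi(x)+\xi=F(p)+\xi=\mathcal R(p)\in\Sigma$, which gives $p=\mathcal R(p)$.

\step{Step 4: The prior.} We choose small $\zeta,\rho,\theta>0$ and a large $T$, in that order, and set $\gamma=e^{-1/T}$. Let $\beta_{ij}^m$ be a continuous probability density supported in the ball of radius $\rho$ around $\sigma_j^{i,m}$. Define
\[
g^T_{ij}\ \propto\ g^0_{ij}+\theta\sum_{m=1}^{M_i}e^{-T\omega_{ij}^m}\beta_{ij}^m,\qquad\text{where }\omega_{ij}^m=\sum_{k<m}w_{i,j,k}.
\]
We require $\rho$ to be small enough that these balls lie in $K_j$, that on each ball $\ell(\hat p_j,\cdot)$ is within $d\zeta^2/4$ of its value at the center for all $\hat p_j$, and that $b_i(\mathbf m)$ is strictly better than all of its non-duplicates whenever each opponent $j$ plays within $2\rho$ of $\sigma_j^{i,m_j}$.

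Let $Y_i$ be the finite set of histories whose scaled length $z=t/T$ and empirical profile $\hat p$ satisfy
\[
\zeta\le z\le1/\zeta,\qquad \hat p\in\textstyle\prod_{j\ne i}N'_j,\qquad |z-X_{i,j,m}(\hat p)|\ge\zeta\ \text{ for all }j,m.
\]
Fix such a history and an opponent $j$, and let $h_m=z\ell(\hat p_j,\sigma_j^{i,m})-\omega_{ij}^m$. Then
\[
h_{m+1}-h_m=D_{i,j,m}(\hat p)\bigl(z-X_{i,j,m}(\hat p)\bigr).
\]
So $h_m$ is maximized, by a margin of at least $d\zeta$, at the index $m_j$ given by \eqref{eq:m} with $x=X(\hat p)$. The unnormalized posterior mass of the $m$th lump lies between $\theta e^{T(h_m-d\zeta/4)}$ and $\theta e^{T(h_m+d\zeta/4)}$. Thus every other lump has at most $e^{-Td\zeta/2}$ times the mass of lump $m_j$. By Lemma \ref{lem:sep} and $\omega_{ij}^1=0$, the component $g^0_{ij}$ has at most $\theta^{-1}e^{-cT\zeta}$ times the mass of the first lump. For large $T$, then, the posterior mean of $\sigma_j$ is within $2\rho$ of $\sigma_j^{i,m_j}$ at every history in $Y_i$. At these histories, the strategy prescribed by $X(\hat p)$ at scaled age $z$ is strictly better than its non-duplicates.

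By \eqref{eq:opt}, this conclusion consists of finitely many strict inequalities that are continuous in the densities. It therefore holds on an open neighborhood $\mathcal O$ of $g^T$. Since $g^T\to g^0$ as $\theta\to0$ uniformly in $T$, and $\mathcal D$ is dense, we can make $\mathcal O\cap\mathcal D$ contain points as near $g^0$ as we like.

\step{Step 5: The steady state.} For any prior in $\mathcal O\cap\mathcal D$, take optimal policies that make the prescribed choices on each $Y_i$. Let aggregate play be $p\in B$. The age of a randomly drawn agent is distributed as $\lfloor TZ\rfloor$, where $Z$ is exponential with mean $1$. Except with probability $2\zeta+e^{-1/\zeta}+4\zeta|\mathcal A|$, we have $2\zeta\le Z\le1/\zeta$ and $|Z-X_a(p)|\ge2\zeta$ for all $a$.

Condition on such a $Z$, and let $T\geq 2/\zeta$ be large. By Chebyshev's inequality, uniformly in $Z$ and $p\in B$, with probability at least $1-\zeta$ we have $\hat p_j\in N_j'$ and $|X_{i,j,m}(\hat p)-X_{i,j,m}(p)|\le\zeta/2$ for all $j$ and $m$. In that event the history is in $Y_i$, and the agent plays what $X(p)$ prescribes at $Z$. Hence $\|\mathcal R-F\|\le\eta$ on $B$ if $\zeta$ was chosen small enough. Step 3 gives a steady-state profile in $B\subset N$, and $\gamma>1-\epsilon$ for large $T$.
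\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Apply Lemma \ref{lem:key} to each $\pi$ in a countable dense subset of $\mathcal E$ and each $\epsilon=1/k$. The set of patiently stable profiles is closed, so it contains $\mathcal E$ for a residual set of priors.

Conversely, under an independent prior an agent with history $y$ best replies to the totally mixed profile $\bar\sigma(y)$ of posterior means. Let $\pi$ be patiently stable and $\pi_i(s_i)>0$. Along the histories from Lemma \ref{lem:hist}, $\bar\sigma(y)\to\pi_{-i}$, as we see by applying Lemma \ref{lem:pos} to $v(\sigma)=\epsilon\pm(\sigma_j(s_j)-\pi_j(s_j))$. If the game is thick, or if every $\bar\sigma(y)$ is tie-free, then $s_i$ is a semi-robust best reply to each of these $\bar\sigma(y)$, and hence to $\pi_{-i}$. This proves (b).

For (a), it remains to show that every $\bar\sigma(y)$ is tie-free for a residual set of priors. Fix $y$ and two strategies of $i$ that are not duplicates, with payoff difference $v$. The condition $\int vL_y\prod_jg_{ij}\ne0$ is open. To see that it is dense, take densities $h_j$ whose product is supported in a set where $v$ has a constant non-zero sign, and replace each $g_{ij}$ by $(1-\theta)g_{ij}+\theta h_j$. The integral is a polynomial in $\theta$ that is non-zero at $\theta=1$, so it is non-zero for all small $\theta>0$. There are countably many such conditions, so (a) follows.

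For (c), replace $\mathcal D$ by the space of priors whose factors $g_{ij}$ are continuous, positive on the interior, and zero on the boundary, with the supremum metric. This is again a $G_\delta$ subset of a complete space. If no $\pi_j$ is totally mixed, then for small $\kappa>0$ the density $g^0_{ij}\propto\max\{g_{ij}-\kappa,0\}$ vanishes near $\pi_j$ and is uniformly close to $g_{ij}$. Since $\theta$ is chosen after $\rho$, we can also make $g^T$ uniformly close to $g^0$, and mixing in a little of $g$ restores positivity. So Lemma \ref{lem:key} holds in this space for such $\pi$, and we conclude as in the first paragraph.
\end{proof}

\subsection{Proof of Proposition \ref{prop:thick}}\label{app:thick}

\begin{proof}
(a) Fix $i$ and $s_i$, and let $Z(s_i)$ be the set of terminal nodes that can be reached when $i$ plays $s_i$. We may assume that some strategy is not realization equivalent to $s_i$. For such a strategy $s_i'$ and totally mixed $\sigma$, the probability $d(s_i',\sigma)$ that $(s_i',\sigma)$ ends outside $Z(s_i)$ is positive. Define
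\[
\psi(\sigma)=\max_{s_i'}\frac{u_i(s_i',\sigma)-u_i(s_i,\sigma)}{d(s_i',\sigma)},
\]
with the maximum taken over these strategies. Now add $\eta\in\mathbb R$ to $i$'s payoff on $Z(s_i)$. Then $s_i$ is a best reply to $\sigma$ if and only if $\psi(\sigma)\le\eta$, and is strictly better than all such $s_i'$ if and only if $\psi(\sigma)<\eta$. So the stated property fails for $s_i$ only if $\eta$ is the value of $\psi$ at a local minimum. There are countably many such values, because each is the minimum of $\psi$ on a member of a countable base. The set of payoffs where the property fails is semialgebraic, hence measurable, so it is null by Fubini's theorem.

(b) Suppose $s_i$ is neither weakly dominated nor redundant. Then no mixture of its non-duplicates does at least as well as $s_i$ against every $s_j$. By the minimax theorem, $s_i$ is strictly better than all its non-duplicates against some $q\in\Sigma_j$. If $s_i$ is a best reply to $p$, the same strict inequalities hold at $(1-\epsilon)p+\epsilon q$ for every $\epsilon\in(0,1)$, so $s_i$ is a semi-robust best reply to $p$. Conversely, a semi-robust best reply to $p$ is a best reply to $p$ and to some totally mixed tie-free strategy, so it is neither weakly dominated nor redundant. This gives the description of $\mathcal E$. Since best replies to totally mixed strategies are undominated, it also shows that a two-player game without redundant strategies is thick. Proposition \ref{prop:main}(b) completes the proof.
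\end{proof}

\subsection{Proof of Proposition \ref{prop:local}}\label{app:local}

\begin{lemma}\label{lem:conj}
Suppose $s_i$ is not locally dominated at $p$. For every $\epsilon\in(0,1)$, it is a best reply to a full-support $\mu^\epsilon\in\Delta(S_{-i})$ with $\mu^\epsilon(\supp p_j\mid s_{-ij})\ge1-\epsilon$ for all $j\neq i$ and $s_{-ij}$.
\end{lemma}

\begin{proof}
For $s\in S_{-i}$, let $\sigma^s=((1-\epsilon)p_j+\epsilon s_j)_{j\ne i}$. By multilinearity, a payoff difference that is non-negative at every $\sigma^s$ is non-negative on $\prod_j((1-\epsilon)p_j+\epsilon\Sigma_j)$, which is a neighborhood of $p$. So $s_i$ is not weakly dominated in the two-player game where the opponent chooses among the $\sigma^s$. In a finite two-player game, such a strategy is a best reply to a totally mixed strategy (Pearce, 1984, Lemma 4). The induced distribution $\mu^\epsilon$ on $S_{-i}$ has full support. Each $\sigma^s$ satisfies $\sigma^s(\supp p_j\times\{s_{-ij}\})\ge(1-\epsilon)\sigma^s(S_j\times\{s_{-ij}\})$, so $\mu^\epsilon$ does too.
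\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
(a) Suppose $\sigma_i$ locally dominates $s_i$ at $\pi_{-i}$. The polynomial $v=u_i(\sigma_i,\cdot)-u_i(s_i,\cdot)$ is non-zero on a dense set, so it satisfies the hypothesis of Lemma \ref{lem:pos}. Thus $s_i$ is suboptimal at all long histories with empirical profile near $\pi_{-i}$. If $\pi$ is patiently stable, Lemma \ref{lem:hist} gives $\pi_i(s_i)=0$.

Now let $\pi$ be locally undominated. A strategy that is weakly dominated, or is not a best reply to $\pi_{-i}$, is locally dominated at $\pi_{-i}$. So $\pi$ is a Nash equilibrium, and its support survives the first round of a valid elimination sequence. If its support survives a given round, Lemma \ref{lem:conj} shows that it survives the next.

(b) Necessity follows from (a). For sufficiency, let the pure profile $s^*$ be locally undominated and fix $i$. Write $\sigma(s)=\prod_{j\ne i}\sigma_j(s_j)$ and $r(\sigma)=\sigma(s^*_{-i})$. It suffices to find a prior under which $s_i^*$ is optimal after any number $t\geq 0$ of observations of $s^*_{-i}$. Such a history has likelihood $r(\sigma)^t$.

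\step{Step 1: A basis on each level set.} Let $S'=S_{-i}\setminus\{s^*_{-i}\}$ and $\phi(\sigma)=(\sigma(s))_{s\in S'}$. For $s\in S'$, let $J(s)=\{j:s_j\ne s_j^*\}$, and write $s\preceq s'$ if $s_j'=s_j$ for all $j\in J(s)$. For $r\in(0,1)$, let $\sigma^{r,s}$ be the profile where each $j\in J(s)$ plays $s_j^*$ with probability $r^{1/|J(s)|}$ and $s_j$ otherwise, while each other opponent plays $s_j^*$. Then $r(\sigma^{r,s})=r$.

Let $A_r$ be the matrix with columns $\phi(\sigma^{r,s})$, $s\in S'$. Its diagonal is positive, and $A_r(s,s')=0$ unless $s\preceq s'$. So $A_r$ is invertible and its inverse has the same two properties. Let $m^\epsilon$ be the restriction to $S'$ of the conjecture from Lemma \ref{lem:conj} for $s_i^*$ and $p=s^*_{-i}$. For $\epsilon\le1/2$ we have $m^\epsilon(s')\le2\epsilon\, m^\epsilon(s)$ whenever $s\prec s'$. Hence
\[
(A_r^{-1}m^\epsilon)(s)\ge m^\epsilon(s)\Bigl(A_r^{-1}(s,s)-2\epsilon\sum_{s'\succ s}|A_r^{-1}(s,s')|\Bigr)>0
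\]
for small $\epsilon$. Let $m_r=m^{1/k}$ for the least integer $k\ge2$ such that $A_r^{-1}m^{1/k}$ is strictly positive. This choice is measurable in $r$.

\step{Step 2: A distribution on each level set.} The function $r(\cdot)$ has non-zero gradient on the interior of $\Sigma_{-i}$. So the uniform distribution has conditional distributions $\nu_r$ with positive densities on the level sets $\{\sigma\text{ totally mixed}:r(\sigma)=r\}$. Each $\sigma^{r,s}$ is in the closure of the corresponding level set, and so in the support of $\nu_r$. Consider
\[
\Psi_r(\lambda)=\int e^{\lambda\cdot\phi}\,d\nu_r-\lambda\cdot m_r,\qquad\lambda\in\mathbb R^{S'}.
\]
This function is strictly convex because $A_r$ is invertible. It also tends to infinity along the ray through any $\lambda\ne0$. Indeed, if $\lambda\cdot\phi>0$ somewhere on the support of $\nu_r$, the integral grows exponentially. Otherwise $\lambda^\top A_r$ is non-positive and non-zero, so $\lambda\cdot m_r=(\lambda^\top A_r)(A_r^{-1}m_r)<0$. Thus $\Psi_r$ has a unique minimizer $\lambda_r$, which is measurable in $r$ and satisfies $\int\phi\,e^{\lambda_r\cdot\phi}\,d\nu_r=m_r$.

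\step{Step 3: The prior.} Draw $r$ from a positive density $f$ on $(0,1)$, and then draw $\sigma$ from the distribution proportional to $e^{\lambda_r\cdot\phi}d\nu_r$. This defines a non-doctrinaire prior under which $\mathbb E[\phi\mid r]$ is a positive multiple of $m_r$.

Fix $s_i'$ and let $v=u_i(s_i^*,\cdot)-u_i(s_i',\cdot)$. By (a), $v(s^*_{-i})\ge0$. If $v(s^*_{-i})=0$, then $\mathbb E[v\mid r]$ is a positive multiple of $\sum_{s\in S'}v(s)m_r(s)$, which is non-negative by Lemma \ref{lem:conj}. So $\mathbb E[vr^t]\ge0$ for all $t$. For the finitely many $s_i'$ with $v(s^*_{-i})>0$, choose $r_0<1$ and $v_0>0$ so that $v\ge v_0$ whenever $r\ge r_0$. Then
\[
\mathbb E[vr^t]\ge r_0^t\bigl(v_0\,\mathbb P[r\ge r_0]-\|v\|_\infty\,\mathbb P[r<r_0]\bigr),
\]
which is positive for all $t$ if $f$ puts enough mass on $[r_0,1)$. So \eqref{eq:opt} holds for $s_i^*$ at all the required histories.
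\end{proof}

\subsection{Proof of Proposition \ref{prop:undecidable}}\label{app:undecidable}

A \emph{tile} is a unit square with colored edges. Given a finite non-empty set $\mathcal T$ of tiles, a \emph{tiling} is a map $\chi:\mathbb Z^2\to\mathcal T$ under which adjacent edges have the same color. Berger (1966) shows that no algorithm decides whether a given $\mathcal T$ admits a tiling. By K\H{o}nig's lemma, a tiling exists if arbitrarily large finite squares can be tiled.

Given $\mathcal T$, construct the following game.
\begin{itemize}
\item P2 chooses \textbf{A}, \textbf{B}, \textbf{C}, or a tile in $\mathcal T$. Tiles pay P2 $-1$ and the other strategies pay $0$.
\item P1 chooses \textbf{Stay}, \textbf{East}, or \textbf{North}. \textbf{Stay} pays $0$. \textbf{East} pays $1$ if P2 chooses \textbf{A} and $-3$ otherwise. \textbf{North} pays $1$ if P2 chooses \textbf{B} and $-3$ otherwise.
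\item P3 chooses a function $f:S_1\to\mathcal T\cup\{\mathbf{Pass}\}$. If $s_2$ is a tile, P3 gets $3$ when $f(s_1)=s_2$ and $2$ when $f(s_1)=\mathbf{Pass}$. In all other cases P3 gets $0$.
\end{itemize}
Call $f$ \emph{legal} if its three values are tiles, $f(\mathbf{East})$ fits to the east of $f(\mathbf{Stay})$, and $f(\mathbf{North})$ fits to the north of $f(\mathbf{Stay})$. For a non-empty set $Q$ of legal strategies, let $\pi^Q$ be the profile where P1 plays \textbf{Stay}, P2 plays $\frac12\mathbf A+\frac12\mathbf B$, and P3 randomizes uniformly over $Q$. There are finitely many such profiles, so the proposition follows from the next two lemmas.

We summarize a P3 history by its \emph{state} $(t,m,x)$. Here $t$ is its length, $m$ is the vector of counts of P2's strategies, and $x=(x_1,x_2)$ gives the counts of \textbf{East} and \textbf{North}. For fixed $(t,m)$, a tile $\tau$, and $x_1+x_2\le t+1$, define
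\[
F_\tau(x)=\int\sigma_2(\tau)\,\sigma_1(\mathbf{Stay})^{t+1-x_1-x_2}\sigma_1(\mathbf{East})^{x_1}\sigma_1(\mathbf{North})^{x_2}\prod_{s_2}\sigma_2(s_2)^{m(s_2)}\,g_3(\sigma)\,d\sigma.
\]
Call $F_\tau(x)/\sum_{\tau'}F_{\tau'}(x)$ the \emph{share} of $\tau$ at the site $x$. In state $(t,m,x)$, P3's expected payoff is proportional to a sum of three terms, one for each $s_1$. The terms for \textbf{Stay}, \textbf{East}, and \textbf{North} are evaluated at the sites $x$, $x+(1,0)$, and $x+(0,1)$, respectively. Each term equals $3F_\tau$ if $f(s_1)=\tau$, and $2\sum_\tau F_\tau$ if $f(s_1)=\mathbf{Pass}$. So $f(s_1)=\tau$ is optimal only if $\tau$ has share at least $2/3$ at the corresponding site, and is uniquely optimal if its share exceeds $2/3$.

\begin{lemma}
If some $\pi^Q$ is patiently stable under some prior, then $\mathcal T$ admits a tiling.
\end{lemma}

\begin{proof}
Take steady-state profiles converging to $\pi^Q$ with $\gamma\to1$. All limits below are along this sequence. Let $p_1$ and $p_2$ be the steady-state probabilities of \textbf{East} and \textbf{North}, so $p_1,p_2\to0$.

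Apply Lemma \ref{lem:pos} to P1 with $v(\sigma)=\sigma_2(\mathbf A)-3/4$ at each point of the compact set $\{\mathbf A\}\times\Sigma_3$. This gives $t_0$ such that a P1 agent of age $t_0$ who has seen P2 play only \textbf{A} must choose \textbf{East}, whatever they have seen P3 do. The same holds for \textbf{B} and \textbf{North}. The probabilities of \textbf{A} and \textbf{B} tend to $1/2$, so eventually $p_1,p_2\ge c(1-\gamma)$ for a constant $c>0$.

Let $P$ be the distribution of states in the P3 population. Given $t$, the counts of P1's strategies are multinomial and independent of $m$. Call a state \emph{good} if a legal strategy is optimal there, so $P(\text{good})\to1$. Call it \emph{typical} if $t\ge1/(10(1-\gamma))$ and $x_k\le10tp_k$ for $k=1,2$. The geometric age distribution and Markov's inequality imply that eventually $P(\text{typical})\ge1/2$.

Fix $n$ and $a\in\{0,\dots,n\}^2$. Eventually every typical state has $t-x_1-x_2-2n\ge t/2$. For typical states of positive probability, the multinomial formula then gives
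\[
\frac{P(t,m,x+a)}{P(t,m,x)}\ge\prod_{k=1}^2\Bigl(\frac{tp_k/2}{10tp_k+n}\Bigr)^{a_k}\ge\Bigl(\frac{c/20}{c+n}\Bigr)^{2n}=:\kappa,
\]
where we used $tp_k\ge c/10$. So the probability that $(t,m,x)$ is typical and $(t,m,x+a)$ is not good is at most $P(\text{not good})/\kappa\to0$. Hence there is a state such that $(t,m,x+a)$ is good for all $a\in\{0,\dots,n\}^2$. Assign to each site $x+a$ the unique tile with share at least $2/3$ there. By legality, adjacent tiles fit. Since $n$ is arbitrary, a tiling exists.
\end{proof}

\begin{lemma}
If $\mathcal T$ admits a tiling, then some $\pi^Q$ is patiently stable under some prior.
\end{lemma}

\begin{proof}
Say that a tiling $\chi$ \emph{displays} at $x$ the legal strategy that maps \textbf{Stay}, \textbf{East}, and \textbf{North} to $\chi(x)$, $\chi(x+(1,0))$, and $\chi(x+(0,1))$. Let $Q$ be the set of strategies displayed at some site by some tiling. For each $f\in Q$, fix a tiling $\chi_f$ that displays $f$ at the origin, and write $f[x]\in Q$ for the strategy that $\chi_f$ displays at $x$. Let $n\geq 2$ be an integer, let $T\ge2$, and set $\gamma=e^{-1/T}$.

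\step{Step 1: P1 and P2.} Give P2 any prior. Let P2 agents play \textbf{C} in their first $n$ periods and then alternate between \textbf{A} and \textbf{B}. This is optimal, and gives these three strategies aggregate probabilities $1-\gamma^n$, $\gamma^n/(1+\gamma)$, and $\gamma^{n+1}/(1+\gamma)$. The last two are at most $2/3$.

Give P1 an independent prior whose marginal on $\Sigma_2$ is Dirichlet with all parameters equal to $\alpha$, and let P1 choose \textbf{Stay} whenever it is optimal. Since $|S_2|\ge4$, a P1 agent of age $t$ departs from \textbf{Stay} only if $t\ge\alpha$ and they have seen one of \textbf{A} and \textbf{B} at least $3t/4$ times. By Hoeffding's inequality, the share of P1s who do so is at most $(1-\gamma)\theta$, where $\theta=2\sum_{t\ge\alpha}e^{-t/72}$. Fix $\alpha$ so that $\theta\le1/(4|Q|)$.

These policies do not depend on P3's play. They determine a distribution $P$ of P3 histories, and together with any optimal P3 policy they form a steady state. Let $z=m(\mathbf C)$. Under $P$ we have $\mathbb E[x_1+x_2]\le\theta$ and $\mathbb E[z]\le n$. Moreover, $z$ is geometrically distributed, so its largest atom is $P(z=0)=(1-\gamma)/(1-\gamma^{n+1})$.

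Let $Y(n,T)$ be the finite set of histories that contain no tile and satisfy
\[
T/n\le t\le nT,\qquad x_1,x_2,z\le n^2,\qquad m(\mathbf A),m(\mathbf B)\ge t/2-T^{2/3}.
\]
By Markov's and Chebyshev's inequalities, there is $T_0(n)\ge n^2$ such that $P(Y(n,T))\ge1-5/n$ and $P(z=0)\le2/n$ for all $T\ge T_0(n)$.

\step{Step 2: A target rule for P3.} Fix $T\ge T_0(n)$. The matrix $K(f,f')=P(f[x]=f')$ on $Q$ is stochastic, with diagonal entries at least $1-\theta$. Let $\upsilon$ be the uniform distribution on $Q$, written as a row vector, and let $\lambda=\sum_{k\ge0}\upsilon(\mathrm{Id}-K)^k$. Then $\lambda K=\upsilon$ and $\|\lambda-\upsilon\|_1\le2\theta/(1-2\theta)\le1/|Q|$, so $\lambda\in\Delta(Q)$.

Draw $\varphi(0),\varphi(1),\dots$ independently from $\lambda$. For each $f'$, the number $P(\varphi(z)[x]=f')$ is a sum of independent terms, one for each value of $z$, and each term is bounded by the probability of that value. The sum has mean $1/|Q|$ and variance at most $2/n$. So there is a function $\varphi=\varphi_{n,T}$ with
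\begin{equation}\label{eq:unif}
\sum_{f'\in Q}\Bigl(P\bigl(\varphi(z)[x]=f'\bigr)-\frac1{|Q|}\Bigr)^2\le\frac{2|Q|}{n}.
\end{equation}

\step{Step 3: A prior for P3.} Let $\mathcal O_n$ be the set of P3 priors such that, for some $T\ge T_0(n)$, $\varphi_{n,T}(z)[x]$ is the unique optimal strategy at every history in $Y(n,T)$. This set is open in $L^1$. We show that it is dense.

Any prior can be approximated by a density $g^0$ that vanishes near $(\mathbf{Stay},\frac12\mathbf A+\frac12\mathbf B)$. This point is the unique maximizer of $\sigma_1(\mathbf{Stay})\sqrt{\sigma_2(\mathbf A)\sigma_2(\mathbf B)}$, with value $1/2$. So on the support of $g^0$ this function is at most some $\beta\in(0,1/2)$.

For large $T$, let $\nu_T$ be the measure with an atom of mass $100^{-\|a\|^2-b^2}$ for each $a\in\{0,\dots,n^2+1\}^2$ and $b\in\{0,\dots,n^2\}$, located at
\[
\sigma_1(\mathbf{East})=\frac{100^{2a_1}}{T^2},\quad\sigma_1(\mathbf{North})=\frac{100^{2a_2}}{T^2},\quad\sigma_2(\mathbf C)=\frac{100^{2b}}{T^2},\quad\sigma_2\bigl(\chi_{\varphi(b)}(a)\bigr)=\frac1{T^2}.
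\]
The remaining probability goes to \textbf{Stay} for P1, and is split equally between \textbf{A} and \textbf{B} for P2. The total mass of $\nu_T$ is less than $2$.

Fix a history in $Y(n,T)$ and a site $x'\in\{x,x+(1,0),x+(0,1)\}$. As $T\to\infty$ with $n$ fixed, uniformly over these choices, the atom $(a,b)$ contributes
\[
(1+o(1))\;2^{-(t-z)}\;T^{-2(x_1'+x_2'+z+1)}\;100^{\|x'\|^2+z^2}\cdot100^{-\|a-x'\|^2-(b-z)^2}
\]
to $F_\tau(x')$ for $\tau=\chi_{\varphi(b)}(a)$, and nothing for other tiles. The last factor is $1$ at $(a,b)=(x',z)$, and its sum over all other atoms is at most $(1+2/99)^3-1<0.07$. So under $\nu_T$ the tile $\chi_{\varphi(z)}(x')$ has share greater than $0.9$ for large $T$.

The total contribution of $\nu_T$ is at least $2^{-t}$ divided by a fixed power of $T$. The total contribution of $g^0$ is at most $\beta^{t-2T^{2/3}}$ once $T^{2/3}\ge n^2$. Since $t\ge T/n$, the ratio of the latter to the former tends to zero uniformly. Thus for any $\eta>0$ and all large $T$, under the measure $g^0+\eta\nu_T$ the tile $\chi_{\varphi(z)}(x')$ has share greater than $2/3$ for every history in $Y(n,T)$ and each of its three sites. These are finitely many strict inequalities between integrals of polynomials. They continue to hold if we replace the atoms by sufficiently concentrated densities, add a small positive constant, and normalize. The resulting prior is in $\mathcal O_n$ and within $O(\eta)$ of $g^0$, so $\mathcal O_n$ is dense.

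By Baire's theorem, some prior $g_3$ belongs to every $\mathcal O_n$. Let $T_n\ge T_0(n)$ be the corresponding values of $T$. In the resulting steady states, P1's play tends to \textbf{Stay}, and P2's play tends to $\frac12\mathbf A+\frac12\mathbf B$ because $T_n\ge n^2$. P3's play tends to the uniform distribution on $Q$, by \eqref{eq:unif} and $P(Y(n,T_n))\to1$. So $\pi^Q$ is patiently stable.
\end{proof}

\subsection{Proof of Proposition \ref{prop:general}}\label{app:general}

\begin{proof}
Let every agent in role $i$ choose $s_i^*$ whenever it is optimal. Equivalent strategies give the same payoffs and information, so an agent who departs from $s_i^*$ uses a strategy that is not equivalent to it. If there is no such strategy, any prior for $i$ will do. Otherwise, let $\Theta$ be the set of behavior strategy profiles of $i$'s opponents, and let $M>0$ bound $i$'s payoff differences.

Call $s_i$ \emph{informative} if it partitions $S_{-i}$ into more than one cell. The observation it produces against $s^*_{-i}$ is \emph{expected}, and any other is a \emph{surprise}. On the interior of $\Theta$, each possible observation of an informative strategy has probability strictly between $0$ and $1$. Call a history \emph{quiet} if it contains $n$ informative periods and $k\le1+\sqrt n$ surprises.

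\step{Step 1: The prior.} Let $\alpha_1,\alpha_2,\dots$ be continuous probability densities with compact supports in the interior of $\Theta$, such that the sets $\{\alpha_m>0\}$ cover the interior. Choose $\kappa_m\in(0,1)$ so that, on the support of $\alpha_m$, each informative strategy produces its expected observation with probability at most $\kappa_m^2$.

The profiles in the hypothesis can be taken totally mixed. By Kuhn's theorem, there is then a closed ball in the interior of $\Theta$ on which each expected observation has probability at least $\kappa_m$, and $s_i^*$ beats every non-equivalent strategy by at least some $d_m>0$. On this ball every possible observation has probability at least some $q_m\in(0,1)$. Let $\beta_m$ be a continuous probability density supported on the ball. At a quiet history with likelihood function $L$,
\[
\frac{\int L\alpha_m}{\int L\beta_m}\le\frac{\kappa_m^{2(n-k)}}{\kappa_m^{n-k}q_m^k}\le\kappa_m^n(\kappa_mq_m)^{-1-\sqrt n}=:c_m(n),
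\]
and $c_m(n)\to0$ as $n\to\infty$. Choose $\theta_m\in(0,1]$ with $M\theta_m\sup_nc_m(n)/d_m\le2^{-m-1}$. Then
\[
\epsilon_n:=M\sum_{m\ge1}\theta_mc_m(n)/d_m
\]
is at most $1/2$, and tends to $0$ by dominated convergence. Let $g_i\propto\sum_mw_m(\beta_m+\theta_m\alpha_m)$, where the weights $w_m>0$ are small enough that the series converges uniformly. This is a continuous non-doctrinaire density.

\step{Step 2: Play at quiet histories.} Fix a quiet history. Normalize $L$ so that the posterior density is $L\sum_mw_m(\beta_m+\theta_m\alpha_m)$, and let $\Gamma=\sum_mw_md_m\int L\beta_m>0$. The posterior mass of the $\alpha$ components satisfies
\[
M\sum_mw_m\theta_m\int L\alpha_m\le\epsilon_n\Gamma.
\]
So in the current period $s_i^*$ beats each non-equivalent strategy by at least $(1-\epsilon_n)\Gamma\ge\Gamma/2$ in expectation. Also, $s_i^*$ is optimal on the support of every $\beta_m$, so knowing the opponents' play would improve on $s_i^*$ by at most $\epsilon_n\Gamma$ per period.

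This has two consequences. First, an uninformative strategy that is not equivalent to $s_i^*$ is not optimal. Such a strategy leaves the posterior unchanged, so if it were optimal once it would be optimal forever, but playing $s_i^*$ forever is strictly better. Second, no non-equivalent strategy is optimal if $\delta\epsilon_n/(1-\delta)<1/2$, because its current loss exceeds any discounted future gain over always playing $s_i^*$.

Fix $\delta$, and choose $n_\delta\ge1$ so that this inequality holds for all $n\ge n_\delta$ and all roles. As long as an agent's history has stayed quiet, each departure from $s_i^*$ is informative and occurs when $n<n_\delta$. So there are at most $n_\delta$ such departures.

\step{Step 3: The steady state.} Let $r=2n_\delta(1-\gamma)$ and $H=\lceil r^{-3/2}\rceil$, and let $B=\{\pi\in\Sigma:\pi_j(s_j^*)\ge1-r\text{ for all }j\}$. Suppose aggregate play is in $B$. Conditional on the past, each informative period produces a surprise with probability at most $Ir$. A history with $n$ informative periods fails to be quiet only if it has at least $k_n=\lfloor\sqrt n\rfloor+2$ surprises. For small $r$ we have $e\sqrt H\,Ir\le1/2$. So the probability that an agent's history ever fails to be quiet by age $H$ is at most
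\[
\sum_{n=1}^H\binom n{k_n}(Ir)^{k_n}\le\sum_{n=1}^H\bigl(e\sqrt n\,Ir\bigr)^{k_n}\le(eIr)^2\sum_{n=1}^\infty n\,2^{-\lfloor\sqrt n\rfloor}=O(r^2).
\]
The share of agents of age at least $H$ is $\gamma^H\le\exp(-r^{-1/2}/(2n_\delta))=o(r)$. Hence the share of population $i$ that departs from $s_i^*$ is at most $(1-\gamma)n_\delta+o(r)=r/2+o(r)$. For $\gamma$ near $1$, $\mathcal R$ therefore maps $B$ into itself, and Brouwer's theorem gives a steady-state profile in $B$. So $s^*$ is $\delta$-stable for every $\delta$ under the same prior, and hence is patiently stable.
\end{proof}

\end{document}
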